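# REGULATORS OF HOLOMORPHIC CONNECTIONS ARE TORSION ABOVE THE KODAIRA DIMENSION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Reznikov [24] proved that the Deligne Chern classes $c_i$, $i\ge2$, of a flat bundle on a smooth complex projective variety are torsion. He suggested that this should hold for every bundle with a holomorphic connection, flat or not. We call this *Reznikov's conjecture*, and we prove it in all degrees above the Kodaira dimension.

Let $X$ be a smooth complex projective variety and let $R$ be a smooth model of the base of its maximal rationally connected fibration. Put $d(X)=\kappa(R)$, with $d(X)=0$ if $R$ is a point. If $X$ is not uniruled, then $d(X)=\kappa(X)$. We assume:

**(A)** $\kappa(R)\ge0$, and the geometric generic fibre of the Iitaka fibration of $R$ is birational to a projective variety with terminal singularities and $K\equiv0$.

This holds whenever $R$ has a good minimal model. It is known when $\dim R\le3$, and when $\kappa(R)\ge\max(0,\dim R-3)$. The recently announced proofs of abundance [17], [23] give it for all $X$. We keep it as a hypothesis so as not to depend on them.

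**1.1 Theorem.** *Let $X$ satisfy* (A), *put $d=d(X)$, and let $E$ be a vector bundle on $X$ with a holomorphic connection.*

1. *For $i>\max(1,d)$, the class $c_i(E)\in H^{2i}_{\mathcal D}(X,\mathbb Z(i))$ is torsion.*
2. *For $i\ge\max(1,d)$, a nonzero multiple of $c_i(E)\in CH^i(X)$ is algebraically equivalent to zero.*

**1.2.** Under (A), the conjecture therefore holds in full when $d\le1$. For the zero-cycle $c_n(E)$, with $n=\dim X\ge2$, it holds whenever $X$ is not of general type. Part 2 answers, for $d\le2$, the question of Bloch and Esnault whether Chern classes of flat bundles are algebraically trivial ([5], [8, 1.3]).

This falls short of the whole conjecture. The range $2\le i\le d$ remains open, apart from the varieties covered by 1.4. In particular, our result does not contain Reznikov's theorem.

**1.3.** Reznikov deforms the monodromy into an $S$-arithmetic group and combines Borel's computation of its stable cohomology with Sampson's theorem on harmonic maps. Later work, including that of Iyer and Simpson on canonical extensions [18], also starts from the monodromy. A non-flat connection has no monodromy representation.

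For such connections, Esnault and Srinivas [9] proved that the classes $c_i$, $i\ge2$, take only countably many values on a given $X$. Flat connections are known to exist on $E$ when $X$ is a torus [21], a Calabi–Yau manifold [2], [4], or rationally connected [3]. We prove a relative statement, from which 1.1 follows. By an *alteration* we mean a surjective, generically finite morphism of smooth projective varieties.

**Main Theorem.** *Let $X$ and $E$ be as in 1.1. There exist an alteration $\pi:X'\to X$ and a surjective morphism $f:X'\to Y$ onto a smooth projective variety of dimension $d(X)$ such that*
$$[\pi^*E]=\sum_\alpha\,[N_\alpha\otimes f^*G_\alpha]\quad\text{in }K_0(X').$$
*Here the $N_\alpha$ are numerically trivial line bundles on $X'$, and each $G_\alpha$ is a bundle on $Y$ with a holomorphic connection.*

For flat bundles, reductions of this kind come from the work of Zuo [28] and Campana [6] on representations of the fundamental group.

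**1.4.** The proof first removes the directions along which $E$ is trivial, leaving a fibration in abelian varieties. There the Hodge index theorem and Kollár's torsion-freeness theorem split $E$ into blocks, each of which inherits a connection. A separate argument gives the next result, which covers some varieties of general type.

**Theorem.** *Fix $i\ge2$. If Reznikov's conjecture holds in degree $i$ on $X_1$ and on $X_2$, then it holds in degree $i$ on every smooth projective variety rationally dominated by $X_1\times X_2$.*

## 2. Proof of the Main Theorem

Varieties are smooth, connected and projective unless stated otherwise. A *fibration* is a surjective morphism with connected fibres. A *pair* is a vector bundle with a holomorphic connection, and a morphism of pairs is a parallel bundle map.

We use three standard facts, none of which needs flatness. The rational Chern classes of a pair vanish [1]. A direct summand of a bundle with a connection has a connection. A coherent sheaf with a connection is locally free.

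**2.1 Lemma.** (a) *An isomorphism between two pairs on a complex manifold, defined off a nowhere dense analytic subset, extends to the whole manifold.*

(b) *If $g:X_1\dashrightarrow X$ is a rational map, the pullback of a pair on $X$ extends uniquely to a pair on $X_1$.*

*Proof.* (a) Near a general point of a divisor $\{z=0\}$, the isomorphism satisfies an equation $\partial_z\varphi=\varphi B-B'\varphi$ with $B,B'$ holomorphic. Solve it with initial values on $\{z=z_0\}$. This extends $\varphi$ across the divisor, and Hartogs' theorem does the rest. The same applies to $\varphi^{-1}$.

(b) The map $g$ is defined off codimension two. The reflexive extension of the pullback carries the extended connection, so it is locally free. Uniqueness is (a). ∎

Descent of this kind along birational morphisms also appears in [29]. From now on we pull pairs back by rational maps.

**2.2 Lemma.** *Let $f:X\to Y$ be a fibration whose general fibre has no holomorphic 1-forms. Let $E$ be a pair whose underlying bundle is trivial on the general fibre. Suppose that $f$ has a rational section, or that its general fibre is rationally connected. Then $E$ is the pullback of a pair on $Y$.*

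*Proof.* Over a dense open set $U\subset Y$ we have $E=f^*f_*E$. In a local frame of $f_*E$, the connection matrix consists of 1-forms that vanish on the fibres, so they come from $U$. Thus the pair descends over $U$.

Let $D\subset Y\setminus U$ be a prime divisor. Then $f$ has a holomorphic section $\sigma$ on a neighbourhood $V$ of a general point of $D$. This is clear if $f$ has a rational section. In the rationally connected case, $f$ has a section over a general curve transverse to $D$ [12]. So some component of $f^*D$ dominating $D$ has multiplicity one, and $f$ is a submersion at its general point.

The pairs $E$ and $f^*\sigma^*E$ agree over $V\cap U$, hence over $V$ by 2.1(a). So $f_*E|_V=\sigma^*E$, and the descended connection has no pole along $D$. Therefore $G=(f_*E)^{**}$ is a pair, and $E\cong f^*G$ by 2.1(a). ∎

**2.3.** On a rationally connected variety every pair is trivial [3]. Indeed, the bundle is trivial on each rational curve. On a very free curve $\Omega^2$ is negative, so the curvature vanishes, and the variety is simply connected.

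By 2.2, the pair $E$ therefore comes from $R$. An alteration of $R$ induces one of $X$ by base change. So we may assume that $X=R$, and that the Iitaka fibration $X\to Y_0$ is a morphism, with $\dim Y_0=d$.

**2.4 Lemma.** *Let $F$ be birational to a terminal projective variety $F_0$ with $K\equiv0$, and let $E$ be a pair on $F$. There is a dominant, generically finite rational map $A\times Z\dashrightarrow F$, with $A$ abelian and $q(Z)=0$, such that the pullback of $E$ is trivial on every $\{a\}\times Z$.*

*Proof.* The variety $F_0$ has a finite cover $A\times Z_0$, étale in codimension one, such that $K_{Z_0}\sim0$ and every quasi-étale cover of $Z_0$ has $q=0$ [15, Cor. 3.6]. Like $F_0$, the variety $Z_0$ is terminal, hence smooth in codimension two. We may assume $m=\dim Z_0>0$.

Let $Z\to Z_0$ be a resolution that is an isomorphism over the smooth locus. Fix $a\in A$, and let $E_a$ be the pair induced on $\{a\}\times Z$. Let $\mathcal E$ be the reflexive sheaf on $Z_0$ that agrees with $E_a$ on the smooth locus. Fix an ample divisor $H$ on $Z_0$.

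We show that $\mathcal E$ is $H$-semistable, by the argument of [2]. Miyaoka's theorem [22] says that $\Omega^1_{Z_0}$ is nef on a general complete intersection curve of high degree. Its degree there is zero, so it is semistable of slope zero.

Let $\mathcal S\subset\mathcal E$ be the maximal destabilizing subsheaf. The second fundamental form $\mathcal S\to(\mathcal E/\mathcal S)\otimes\Omega^1$ vanishes, because the target has maximal slope less than $\mu(\mathcal S)$. So $\mathcal S$ has a connection on the smooth locus, and $\mu(\mathcal S)=0=\mu(\mathcal E)$. This proves semistability.

A general complete intersection surface lies in the smooth locus, where $\mathcal E$ has a connection. Hence
$$c_1(\mathcal E)H^{m-1}=c_1(\mathcal E)^2H^{m-2}=c_2(\mathcal E)H^{m-2}=0 .$$
By [14, Thm. 1.20], on a klt projective variety smooth in codimension two, a reflexive semistable sheaf with these three numbers zero is given by a linear representation of the fundamental group after a quasi-étale cover. Replace $Z_0$ by this cover.

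Since $\kappa(Z)=0$, every linear representation of $\pi_1(Z)$ has virtually abelian image [6, Thms. 5.1 and 7.8]. The map $\pi_1(Z)\to\pi_1(Z_0)$ is onto, and every finite étale cover of $Z_0$ has $b_1=0$. So our representation has finite image. After a further étale cover, $\mathcal E$ is trivial.

The entries of the connection matrix are now 1-forms on the smooth locus of $Z_0$. They extend to $Z$ by [13, Thm. 1.4], and vanish because $q(Z)=0$. By 2.1(a), $E_a$ is trivial.

Finally, parallel transport along $\gamma\times\{z\}$, for a path $\gamma$ in $A$, is holomorphic in $z$. So all the bundles $E_a$ are isomorphic. ∎

**2.5.** The statement of 2.4 is algebraic, and $\overline{\mathbb C(Y_0)}$ is abstractly isomorphic to $\mathbb C$. By (A), we may apply 2.4 to the geometric generic fibre of $X\to Y_0$. The resulting data, together with a point of $Z$, are defined over a finite extension of $\mathbb C(Y_0)$.

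Spreading them out gives an alteration $X_2\to X$ and fibrations
$$X_2\longrightarrow X_1\longrightarrow Y,\qquad \dim Y=d .$$
The generic fibre of $X_1\to Y$ is an abelian variety. The map $X_2\to X_1$ has a rational section, and its general fibre has $q=0$ and trivializes $E$. By 2.2, the pullback of $E$ to $X_2$ comes from a pair on $X_1$.

It remains to treat a fibration $f:X\to Y$ whose generic fibre is an abelian variety. If this fibre is a point, 2.1 finishes the proof, so we assume it has positive dimension.

**2.6.** A bundle with a connection on an abelian variety is translation invariant, and has a filtration with quotients in $\operatorname{Pic}^0$ [21]. After a generically finite base change, this filtration is defined on the generic fibre of $f$.

It gives a rational section of the flag bundle of $E$, which we resolve without changing the generic fibre. Then $E$ has a filtration by subbundles with line bundle quotients $L_1,\dots,L_r$. These are numerically trivial on the smooth fibres over a dense open set $U\subset Y$.

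The origin of the generic fibre defines a rational section $\sigma$ of $f$. Modify $Y$ so that $\sigma$ becomes a morphism, and put $M_j=\sigma^*L_j$. Then modify $X$ so that it maps to the new $Y$, and resolve $\sigma$ once more. We obtain a birational morphism $\nu:Y'\to Y$ and a morphism $s:Y'\to X$ with
$$fs=\nu,\qquad s^*L_j=\nu^*M_j .$$
Shrink $U$ so that none of these modifications affects it, and set $N_j=L_j\otimes f^*M_j^{-1}$.

**2.7 Lemma.** *Each $N_j$ is numerically trivial.*

*Proof.* The irreducible curves $C\subset X$ meeting $f^{-1}(U)$ span the space of numerical curve classes. If such a curve lies in a fibre, then $N_j\cdot C=0$.

Otherwise let $B$ be the normalization of $C$. Let $T\to B$ be a resolution of the main component of $X\times_YB$, unchanged over $U$. It has the tautological section $C_1$ and a section $C_0$ induced by $s$.

Write $\Phi$ for the fibre class of $T\to B$, put $m=\dim T$, and let $H$ be ample on $T$. By the Hodge index theorem, the form $(a,b)\mapsto a\cdot b\cdot H^{m-2}$ on $NS(T)_{\mathbb R}$ is nondegenerate with exactly one positive direction. The nonzero class $\Phi$ is isotropic, and each $L_j$ is orthogonal to it. Hence $L_j^2H^{m-2}\le0$, with equality only when $L_j$ is numerically a multiple of $\Phi$.

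On the other hand,
$$\sum_jL_j^2H^{m-2}=2\operatorname{ch}_2(E)\,H^{m-2}=0 .$$
So every $L_j$ is numerically a multiple of $\Phi$ on $T$. Therefore $L_j\cdot C_1=L_j\cdot C_0=\deg M_j|_B$, which says that $N_j\cdot C=0$. ∎

**2.8 Lemma.** *If $N_j\not\cong N_k$, then $\operatorname{Ext}^q(L_k,L_j)=0$ for all $q$.*

*Proof.* By 2.7, the bundle $N=N_j\otimes N_k^{-1}$ is given by a nontrivial unitary character of $\pi_1(X)$. This character is trivial on $s_*\pi_1(Y')$, because $s^*N$ is trivial.

That subgroup and the fundamental group of a fibre over $U$ generate $\pi_1(X)$, since $\pi_1(f^{-1}U)\to\pi_1(X)$ is onto. So $N$ is a nontrivial element of $\operatorname{Pic}^0$ on every fibre over $U$. Such a line bundle on an abelian variety has no cohomology.

The sheaves $R^qf_*(\omega_X\otimes N^{-1})$ therefore vanish on $U$. They are torsion-free, by Kollár's theorem for Hermitian flat twists ([20, Cor. 10.15], [27]). Hence they are zero.

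By the Leray spectral sequence and Serre duality, $H^q(X,N\otimes f^*M)=0$ for all $q$ and every line bundle $M$ on $Y$. Take $M=M_j\otimes M_k^{-1}$. ∎

**2.9.** Let $N_\alpha$ run over the distinct isomorphism classes among the $N_j$. By 2.8 and induction on the length of the filtration,
$$E=\bigoplus_\alpha E_\alpha ,$$
where $E_\alpha$ is an iterated extension of those $L_j$ with $N_j\cong N_\alpha$. This splitting need not be parallel, but each summand has a connection.

Put $G_\alpha=\sigma^*E_\alpha$, which is a pair on $Y$ by 2.1(b). By 2.1(a) we have $\nu^*G_\alpha\cong s^*E_\alpha$. Since $\nu^*$ is injective on $K_0$,
$$[G_\alpha]=\sum_{N_j\cong N_\alpha}[M_j].$$
Thus $[E_\alpha]=[N_\alpha\otimes f^*G_\alpha]$, and the Main Theorem is proved. ∎

## 3. From K-theory to Regulators

**3.1.** We work in $\bigoplus_iH^{2i}_{\mathcal D}(X,\mathbb Q(i))$. The classes that vanish in singular cohomology form an ideal $J$, and $J^2=0$ [10, §7]. The Chern classes of positive degree of a pair lie in $J$, so
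$$c_i(E)=(-1)^{i-1}(i-1)!\,\operatorname{ch}_i(E).$$
For two pairs $V,W$ and $i\ge1$, it follows that
$$\operatorname{ch}_i(V\otimes W)=\operatorname{rk}W\cdot\operatorname{ch}_i(V)+\operatorname{rk}V\cdot\operatorname{ch}_i(W).\tag{$*$}$$
For a numerically trivial line bundle $N$, we also have $\operatorname{ch}_i(N)=0$ when $i\ge2$.

Pullback by a surjective morphism is injective on these groups, and on rational Chow groups modulo algebraic equivalence. To see this, restrict to a generically finite multisection and push forward.

**3.2. Proof of Theorem 1.1.** Put $G=\bigoplus_\alpha G_\alpha$. The Main Theorem and $(*)$ give
$$\pi^*c_i(E)=f^*c_i(G)\quad\text{in }H^{2i}_{\mathcal D}(X',\mathbb Q(i)),\qquad i\ge2 .\tag{$**$}$$
The right side is zero for $i>\dim Y=d$. This proves part 1.

Modulo algebraic equivalence, and with rational coefficients, $\operatorname{ch}(N_\alpha)=1$. So $(**)$ holds in that theory for all $i\ge1$. The class $c_i(G)$ is zero for $i>d$. For $i=d\ge1$ it is a zero-cycle of degree zero, hence algebraically trivial. This proves part 2. ∎

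## 4. Products

**4.1 Proposition.** *Let $E$ be a pair on $X_1\times X_2$. Then $[E]=\sum_\alpha[V_\alpha\boxtimes W_\alpha]$ in $K_0$, for some pairs $V_\alpha$ on $X_1$ and $W_\alpha$ on $X_2$.*

*Proof.* Let $W=E|_{\{x\}\times X_2}$. Parallel transport along the rays of a polydisc $\Delta\subset X_1$ identifies $E|_{\Delta\times X_2}$ with the pullback of a bundle on $X_2$. Since $X_1$ is connected, this bundle is isomorphic to $W$.

So $E$ is associated with a holomorphic principal $\operatorname{Aut}(W)$-bundle $\mathcal P$ on $X_1$. In each such trivialization, the $X_1$-component of the connection has the form $d+a$ with $a\in\Omega^1(\Delta)\otimes H^0(X_2,\operatorname{End}W)$. It is therefore a holomorphic connection on $\mathcal P$.

Write $W=\bigoplus_\alpha W_\alpha^{\oplus n_\alpha}$ with the $W_\alpha$ indecomposable and pairwise non-isomorphic. Each $W_\alpha$ has a connection. Let $\mathfrak r$ be the radical of the algebra $H^0(X_2,\operatorname{End}W)$. The quotient by $\mathfrak r$ is $\prod_\alpha M_{n_\alpha}(\mathbb C)$.

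The subsheaves $\mathfrak r^kW$ form a finite filtration invariant under $\operatorname{Aut}(W)$. Its graded sheaf is a module over this product of matrix algebras, so
$$\operatorname{gr}W=\bigoplus_\alpha\mathbb C^{n_\alpha}\otimes Q_\alpha,\qquad Q_\alpha=e_\alpha\operatorname{gr}W,$$
where $e_\alpha$ is the projector onto one copy of $W_\alpha$. The sheaf $Q_\alpha$ is the graded sheaf of $W_\alpha$ for the filtration $e_\alpha\mathfrak r^kW$. Hence $[Q_\alpha]=[W_\alpha]$.

Let $V_\alpha$ be the bundle associated with $\mathcal P$ by $\operatorname{Aut}(W)\to GL_{n_\alpha}(\mathbb C)$. It inherits a connection. The induced filtration of $E$ has graded sheaf $\bigoplus_\alpha V_\alpha\boxtimes Q_\alpha$, which proves the formula. ∎

**4.2. Proof of Theorem 1.4.** On $X_1\times X_2$, the claim follows from 4.1 and $(*)$.

Now let $X_1\times X_2\dashrightarrow X$ be dominant, and resolve it by a modification $T\to X_1\times X_2$. By 2.1, the pullback to $T$ of a pair on $X$ comes from a pair on $X_1\times X_2$. Its class $c_i$ is thus torsion on $T$, and hence on $X$ by 3.1. ∎

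## 5. Connections in Low Dimensions

**5.1.** Condition (A) is known in dimension at most three. So the following statements are unconditional, for bundles of any rank with a holomorphic connection.

- On a surface not of general type, $c_2$ is torsion in Deligne cohomology.
- On a threefold not of general type, $c_3$ is torsion in Deligne cohomology and a nonzero multiple of $c_2$ is algebraically trivial. If $d(X)\le1$, then $c_2$ is torsion in Deligne cohomology as well.

In every dimension, 1.4 gives the full conjecture for varieties dominated by a product of curves. Examples are Fermat hypersurfaces [25], symmetric powers of curves, and isotrivially fibred surfaces. More generally, it holds for varieties dominated by a product of varieties that satisfy (A) and have $d\le1$.

**5.2 Example.** A connection along the fibres alone would not suffice in 2.9. Let $A$ be an elliptic curve and $B$ a curve. Take a non-torsion $P\in\operatorname{Pic}^0(A)$ and a line bundle $M$ of degree $-1$ on $B$. Let $D$ be a divisor of $P\boxtimes M$ on $A\times B$.

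Then $D$ has negative degree and $D^2=0$ in singular cohomology. The zero-cycle $D^2$ maps to $-2P$ in the factor $A$ of the Albanese variety, so it is not torsion.

The bundle $\mathcal O(D)\oplus\mathcal O(-D)$ thus has vanishing rational Chern classes and a flat connection along $A$, while its Deligne class $c_2=-D^2$ is not torsion. The same divisor gives a negative answer to the question in [24, 5.4], as it is posed there.

**5.3.** Granting (A) in general, formula $(**)$ shows that a counterexample to Reznikov's conjecture of least dimension must be of general type. The first case our methods do not reach is the following.

**Question.** Let $X$ be an irregular surface of general type that is not dominated by a product of curves, and let $E$ have a holomorphic connection. Is the image of $c_2(E)$ in $\operatorname{Alb}(X)$ a torsion point?

## References

1. M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. AMS **85** (1957).
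2. I. Biswas, *Vector bundles with holomorphic connection over a projective manifold with tangent bundle of nonnegative degree*, Proc. AMS **126** (1998).
3. I. Biswas, S. Dumitrescu, *Holomorphic G-structures and foliated Cartan geometries on compact complex manifolds*, arXiv:2107.00902.
4. I. Biswas, B. McKay, *Holomorphic Cartan geometries and Calabi–Yau manifolds*, arXiv:0812.3978.
5. S. Bloch, H. Esnault, *Algebraic Chern–Simons theory*, Amer. J. Math. **119** (1997).
6. F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier **54** (2004).
7. P. Deligne, *Théorie de Hodge II*, Publ. Math. IHES **40** (1971).
8. H. Esnault, *Algebraic theory of characteristic classes of bundles with connection*, arXiv:math/9801086.
9. H. Esnault, V. Srinivas, *Chern classes of vector bundles with holomorphic connections on a complete smooth complex variety*, J. Diff. Geom. **36** (1992).
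10. H. Esnault, E. Viehweg, *Deligne–Beilinson cohomology*, in: Beilinson's Conjectures on Special Values of L-functions, Academic Press, 1988.
11. W. Fulton, *Intersection Theory*, Springer, 1984.
12. T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. AMS **16** (2003).
13. D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHES **114** (2011).
14. D. Greb, S. Kebekus, T. Peternell, *Étale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties*, Duke Math. J. **165** (2016).
15. D. Greb, S. Kebekus, T. Peternell, *Singular spaces with trivial canonical class*, Adv. Stud. Pure Math. **70** (2016).
16. R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
17. Hu, Ji, Liu, *Log abundance via pluricanonical nonvanishing*, arXiv:2612.25116.
18. J. Iyer, C. Simpson, *Torsion of extended Chern–Simons classes for canonical extensions of flat bundles*, arXiv:2608.20877.
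19. J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
20. J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton, 1995.
21. Y. Matsushima, *Fibrés holomorphes sur un tore complexe*, Nagoya Math. J. **14** (1959); A. Morimoto, *Sur la classification des espaces fibrés vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes*, ibid. **15** (1959).
22. Y. Miyaoka, *Deformations of a morphism along a foliation and applications*, Proc. Sympos. Pure Math. **46** (1987).
23. OpenAI, *Log abundance in characteristic zero*, preprint, September 2026, github.com/openai/math.
24. A. Reznikov, *All regulators of flat bundles are torsion*, Ann. of Math. **141** (1995).
25. T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. **31** (1979).
26. C. Soulé, *Classes caractéristiques secondaires des fibrés plats*, Séminaire Bourbaki 819, Astérisque **241** (1997).
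27. K. Takegoshi, *Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms*, Math. Ann. **303** (1995).
28. K. Zuo, *Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact Kähler manifolds*, J. reine angew. Math. **472** (1996).
29. *Adapted connections on equivariant bundles and descent to GIT quotients*, arXiv:2612.51068.
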